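# A half-step Darboux proof of the Haworth–Ruijsenaars Plancherel theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haworth and Ruijsenaars studied the eigenfunction transform of the attractive two-particle relativistic Calogero–Moser system at the couplings $b=(N+1)a_+$. They proved that it is isometric for $a_->(N+\frac12)a_+$, that it is unitary for $a_-\ge (N+1)a_+$, and that in between it misses exactly one bound state, whose norm they computed. We give a short proof of all these statements. The even and odd parts of the attractive eigenfunction are half-step Darboux transforms of the repulsive one. Isometry then follows from a summation by parts, and completeness from the Fourier expansion of a periodic entire function. No residue is computed, and no parameter value needs separate treatment.

## 1. Introduction

### 1.1. The theorem

Fix an integer $N\ge0$ and a number $\theta>0$. Put
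$$n=N+1,\qquad b=n\theta,\qquad h=i\theta/2,\qquad s(x)=2\sinh x,$$
$$P(x)=\prod_{j=-N}^{N}s(x+ij\theta),\qquad Q(x)=\prod_{j=0}^{N}s(x+ij\theta),\qquad W(x)=\prod_{j=-n}^{N}s\big(x+i(j+\tfrac12)\theta\big).$$

The kernel of the transform is built from Ruijsenaars' elementary function $K=K_N$. We use only the following algebraic facts about it. They come from [R99, Section II] and are also taken as input in [HR, Section 3]. First,
$$K(x,y)=e^{ixy/\theta}\sum_{l=0}^N c_l(y)\,e^{(N-2l)x},\qquad c_0(y)=\prod_{j=1}^N s(y+ij\theta),\tag{K1}$$
where the $c_l$ are Laurent polynomials in $e^y$. Second,
$$K(x,y)=K(y,x)=K(-x,-y),\qquad \overline{K(x,y)}=(-1)^NK(x,-y)\ \text{ for } x,y\in\mathbb R.\tag{K2}$$
Third,
$$s(x-iN\theta)K(x+i\theta,y)+s(x+iN\theta)K(x-i\theta,y)=2\cosh y\; s(x)K(x,y).\tag{K3}$$
For example, $K=e^{ixy/\theta}$ when $N=0$. These identities hold for every $\theta>0$, including values for which the transform is not isometric.

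The repulsive and attractive eigenfunctions are
$$R(x,y)=(-i)^n\,\frac{K(x,y)-K(x,-y)}{P(x)P(y)},$$
$$\psi(x,y)=\frac{(-i)^nQ(y)\,W(x)^{1/2}}{s(ib-y)}\Big[e^{(ib-y)/2}R(x+h,y)-e^{(y-ib)/2}R(x-h,y)\Big].\tag{1}$$
By (K2), $R$ is symmetric, even in each variable, and real for real arguments.

Let $\mathcal C=C_c^\infty(0,\infty)$. For $f=(f_1,f_2)\in\mathcal C^2$ define
$$(\mathcal Ff)(x)=\frac1{\sqrt{2\pi\theta}}\int_0^\infty\big[\psi(x,y)f_1(y)-\psi(-x,y)f_2(y)\big]\,dy .$$

**Theorem** (Haworth–Ruijsenaars [HR, Theorems 4.1, 4.2 and 4.4]). *Assume $(N+\frac12)\theta<\pi$.*

*(a) $\mathcal F$ extends to an isometry from $L^2(0,\infty)\otimes\mathbb C^2$ into $L^2(\mathbb R)$.*

*(b) If $b\le\pi$, then $\mathcal F$ is unitary.*

*(c) If $b>\pi$, then $1-\mathcal F\mathcal F^*$ is the orthogonal projection onto the span of*
$$\Psi(x)=2\cosh(\pi x/\theta)\,W(x)^{-1/2},$$
*and*
$$\|\Psi\|^2=(-1)^{N+1}\,\theta\;\frac{\prod_{j=1}^{N}\sin j\theta}{\prod_{j=N+1}^{2N+1}\sin j\theta}.\tag{2}$$

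To compare with [HR], scale its parameters so that $a_-=\pi$ and $a_+=\theta$. In its dimensionless variables this means
$$\theta=\pi^2/\rho\kappa,\qquad x=\pi r/\rho,\qquad y=\pi k/\kappa .$$
By [HR, (2.16), (3.3)–(3.5)], we then have $W=1/w_N$, $R=R_N$ and $\psi=\psi_N$. Thus $\mathcal F$ is the transform $\mathcal F_N(\rho,\kappa)$ after a unitary rescaling of the variables. Our hypothesis reads $a_->(N+\frac12)a_+$, and $b\le\pi$ reads $a_-\ge(N+1)a_+$. With the measure $dr=(\rho/\pi)\,dx$, the factor $\theta$ in (2) becomes the factor $\pi/\kappa$ of [HR].

### 1.2. Previous work

The simplest proof of the full theorem that I know of is the original one [HR], which extends Ruijsenaars' method for reflectionless couplings [R00]. It has four parts.

1. Two contour-shift theorems (A.1 and B.1) express $\mathcal F^*\mathcal F-1$ and $\mathcal F\mathcal F^*-1$ as sums of residues. Both rest on a lemma about singular boundary terms (C.1).
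2. Their hypotheses are verified for $\psi_N$. These include periodicity, two-sided asymptotics in both variables, and quadratic evenness identities.
3. The residue sums are evaluated using special values of $K$.
4. Parameters at which poles collide are recovered by continuity, and the endpoint $b=\pi$ is handled separately.

Haworth's thesis [H] also develops a Hilbert space theory of the attractive system for a polytope of parameters. For the repulsive system, unitarity is due to Ruijsenaars [R00, R03, R11]. It was extended to any number of particles by Belousov, Derkachov, Kharchev and Khoroshkin [BDKK, BK].

### 1.3. What is new

The contribution of this paper is the proof, which needs none of the four parts above. It rests on the factorization
$$\Delta_\pm\big(W\Delta_\pm R\big)=(2\cosh y\pm2\cos b)\,s(x)P(x)\,R,\qquad \Delta_\pm F(x):=F(x+h)\pm F(x-h).$$

The contour shifts in [HR] run across a full period and meet poles. Ours stay in the strip $|\operatorname{Im}x|\le\theta/2$ and meet none. Both thresholds get a direct explanation:

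- The condition $(N+\frac12)\theta<\pi$ keeps the poles of $R$ out of this strip.
- The bound state comes from the solution $\cosh(\pi x/\theta)$ of $\Delta_+u=0$, and it is square integrable exactly when $b>\pi$.

We do not quote the repulsive Plancherel theorem, but prove the case we need in Section 3. Apart from (K1)–(K3), only textbook analysis is used. We do not treat the other topics of [HR], namely its axiomatic framework, scattering theory, and the failure of isometry outside the stated range.

Three ideas are borrowed. Transferring an eigenfunction expansion through a factorization is the classical Darboux–Crum method [C]; for shift operators between repulsive eigenfunctions see [R11, Section 2.4]. Reading off an isometry from distant wave packets is in the spirit of the scattering arguments in [R02, R03]. Passing from isometry to unitarity by self-duality is as in [R11, Section 2.2].

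## 2. The factorization

From now on, $(N+\frac12)\theta<\pi$. Let $S$ be the closed strip $|\operatorname{Im}x|\le\theta/2$, and put $w=sP$. The hypothesis has the following consequences.

- The zeros of $P$ are the points $i(j\theta+l\pi)$ with $|j|\le N$ and $l\in\mathbb Z$. Since $\pi-N\theta>\theta/2$, **the only zero of $P$ in $S$ is a simple zero at $0$.**
- On $\mathbb R$ we have $w=|Q|^2=s^2|c_0|^2$, and $c_0$ has no real zero.
- On $\mathbb R$ the function $W$ is even, positive, and comparable to $e^{2n|x|}$.

Put $\lambda_\pm(y)=2\cosh y\pm2\cos b$ and $\beta=i(N+\frac12)\theta$. Comparing factors gives $W(x)=s(x\mp\beta)P(x\pm h)$. Hence, for any meromorphic $F$,
$$(W\Delta_\pm F)(x)=s(x-\beta)\,(PF)(x+h)\pm s(x+\beta)\,(PF)(x-h).\tag{3}$$

**Lemma 1.** *For every $y\in\mathbb C$, the function $F=K(\cdot,y)/P$ satisfies*
$$\Delta_\pm(W\Delta_\pm F)=\lambda_\pm(y)\,wF.$$
*So does $F=R(\cdot,y)$ for $y>0$.*

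*Proof.* Apply $\Delta_\pm$ to (3). Since $\beta-h=iN\theta$ and $\beta+h=ib$, the result is the left side of (K3) plus
$$\pm\big[s(x+ib)+s(x-ib)\big]K(x,y)=\pm2\cos b\;s(x)K(x,y).$$
This proves the first claim. The second follows because $\lambda_\pm$ is even. ∎

We shall use one summation by parts formula. Suppose that $u$ and $G$ are holomorphic on $S$, and that there
$$u=O\big(e^{n|\operatorname{Re}x|}\big),\qquad G=O\big(e^{-n|\operatorname{Re}x|}(1+|x|)^{-2}\big).$$
Then
$$\int_{\mathbb R}u\,\overline{\Delta_\pm G}\,dx=\int_{\mathbb R}(\Delta_\pm u)\,\overline G\,dx.\tag{4}$$
Indeed, with $G^*(x)=\overline{G(\bar x)}$, Cauchy's theorem gives $\int u(x)G^*(x\mp h)\,dx=\int u(x\pm h)G^*(x)\,dx$.

Let $H=L^2((0,\infty),w\,dx)$. All inner products are linear in the first argument. For $f\in\mathcal C$ define the repulsive transform
$$(Uf)(x)=\frac1{\sqrt{2\pi\theta}}\int_0^\infty R(x,y)f(y)\,w(y)\,dy .$$
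By (K1),
$$P(x)\,(Uf)(x)=\sum_{l=0}^Ne^{(N-2l)x}\big[g_l^+(x)+g_l^-(x)\big],\tag{5}$$
where
$$g_l^\pm(x)=\frac{(-i)^n}{\sqrt{2\pi\theta}}\int_0^\infty e^{\pm ixy/\theta}\,s(\pm y)\,c_l(\pm y)\,f(y)\,dy .$$
The $g_l^\pm$ are Fourier transforms of test functions. So they are entire and rapidly decreasing in each horizontal strip.

Let $\gamma(x)=e^{-x^2}$. Let $\mathcal A$ be the linear span of the functions $Uf$ with $f\in\mathcal C$ and the even Gaussians $\gamma(x-t)+\gamma(x+t)$ with $t\in\mathbb R$. All members of $\mathcal A$ are even. For $F\in\mathcal A$ set
$$J_\pm F=(W/2)^{1/2}\,\Delta_\pm F,\qquad L_\pm F=w^{-1}\Delta_\pm(W\Delta_\pm F).$$
The function $J_+F$ is even and $J_-F$ is odd. Lemma 1 gives
$$L_\pm Uf=U(\lambda_\pm f),\qquad f\in\mathcal C.\tag{6}$$

**Lemma 2.** *For $F,G\in\mathcal A$, the functions $F$ and $L_\pm F$ belong to $H$, and*
$$\langle J_\pm F,J_\pm G\rangle_{L^2(\mathbb R)}=\langle L_\pm F,G\rangle_H=\langle F,L_\pm G\rangle_H .\tag{7}$$

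*Proof.* The function $PF$ is odd and entire. In each horizontal strip it is $O(e^{N|\operatorname{Re}x|}(1+|x|)^{-2})$; this follows from (5) for $Uf$ and is clear for Gaussians.

The only zero of $P$ in $S$ is a simple zero at $0$, so $F$ is holomorphic on $S$. By (3), $W\Delta_\pm F$ is entire. On $S$ we have
$$F=O\big(e^{-n|\operatorname{Re}x|}(1+|x|)^{-2}\big),\qquad W\Delta_\pm F=O\big(e^{n|\operatorname{Re}x|}(1+|x|)^{-2}\big).$$
In particular $F\in H$.

If $F=Uf$, then $L_\pm F\in H$ by (6). If $F$ is an even Gaussian, then $\Delta_\pm(W\Delta_\pm F)$ has Gaussian decay, and it vanishes at $0$ because $W(\pm h)=0$. The zero of $w$ at $0$ is only double, so again $L_\pm F\in H$.

The first equality in (7) is (4) with $u=W\Delta_\pm F$, since the integrands are even. The second follows by exchanging $F$ and $G$ and conjugating. ∎

## 3. The repulsive transform

**Lemma 3.** *$U$ extends to a unitary operator on $H$ with $U=U^*=U^{-1}$.*

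*Proof.* For $x>0$, formula (5) reads
$$w^{1/2}\,Uf=\sum_{l=0}^N B_l\,(g_l^++g_l^-),\qquad B_l(x)=\frac{e^{(N-2l)x}}{|c_0(x)|}.$$
Each $B_l$ is bounded on $(0,\infty)$, and $B_l(x)\to\delta_{l0}$ as $x\to\infty$. The ordinary Plancherel theorem now gives two facts. First, $U$ is bounded in the norm of $H$ on test functions supported in a fixed compact interval $I\subset(0,\infty)$. Second, $\|g_0^+\|_{L^2(\mathbb R)}=\|f\|_H$, because $s^2|c_0|^2=w$.

Let $f,g\in\mathcal C$ be supported in $I$. By (6) and (7), the identity
$$\langle U(\chi f),Ug\rangle_H=\langle Uf,U(\bar\chi g)\rangle_H$$
holds for $\chi=\lambda_+$, and therefore for all polynomials in $\lambda_+$. The function $\lambda_+$ is real and injective on $I$. By Weierstrass' theorem and the first fact, the identity holds for all smooth $\chi$. Taking $\chi(y)=e^{-ity/\theta}$ and $g=\chi f$ gives
$$\|U(\chi f)\|_H=\|Uf\|_H\qquad\text{for all }t\in\mathbb R .$$

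Replacing $f$ by $\chi f$ replaces $g_l^\pm(x)$ by $g_l^\pm(x\mp t)$. As $t\to+\infty$, the functions $g_l^-(x+t)$ tend to zero in $L^2(0,\infty)$. So, by dominated convergence,
$$\|Uf\|_H^2=\lim_{t\to\infty}\int_{-t}^\infty\Big|\sum_{l}B_l(x+t)\,g_l^+(x)\Big|^2dx=\|g_0^+\|_{L^2(\mathbb R)}^2=\|f\|_H^2 .$$
Thus $U$ extends to an isometry. Its kernel is real and symmetric, so $U=U^*$ and $U^2=U^*U=1$. ∎

## 4. Isometry

Put
$$m_\pm(y)=e^{(ib-y)/2}\pm e^{(y-ib)/2}.$$
Then $m_+m_-=s(ib-y)$, and $|m_\pm|^2=\lambda_\pm>0$ for $y>0$. Substituting $R(x\pm h,y)=\frac12(\Delta_+R\pm\Delta_-R)$ into (1) splits $\psi$ into its even and odd parts:
$$\psi=\frac{(-i)^n}{2}\,Q(y)\,W(x)^{1/2}\left(\frac{\Delta_+R}{m_+(y)}+\frac{\Delta_-R}{m_-(y)}\right).$$
Consequently
$$\mathcal Ff=J_+U\phi_++J_-U\phi_-,\qquad \phi_\pm=\frac{(-i)^nQ}{m_\pm\,w}\cdot\frac{f_1\mp f_2}{\sqrt2}.\tag{8}$$
The map $f\mapsto(\phi_+,\phi_-)$ is a bijection of $\mathcal C^2$.

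The two terms in (8) have opposite parity, so they are orthogonal. By (6), (7) and Lemma 3,
$$\|J_\pm U\phi_\pm\|^2=\langle U(\lambda_\pm\phi_\pm),U\phi_\pm\rangle_H=\int_0^\infty\lambda_\pm|\phi_\pm|^2\,w\,dy=\tfrac12\|f_1\mp f_2\|^2 .$$
Adding the two gives $\|\mathcal Ff\|^2=\|f_1\|^2+\|f_2\|^2$. This proves (a). In particular, $\operatorname{Ran}\mathcal F$ is closed.

## 5. The range

**Step 1. The range contains $J_\pm\mathcal A$.** For $F\in\mathcal A$ and $\phi\in\mathcal C$, formulas (6), (7) and Lemma 3 give
$$\langle UL_\pm F,\phi\rangle_H=\langle L_\pm F,U\phi\rangle_H=\langle F,U(\lambda_\pm\phi)\rangle_H=\langle UF,\lambda_\pm\phi\rangle_H .$$
Hence $UL_\pm F=\lambda_\pm UF$ almost everywhere, and (7) yields
$$\|J_\pm F\|^2=\int_0^\infty\lambda_\pm|UF|^2\,w\,dy<\infty .$$
Apply this formula to $F-U\phi\in\mathcal A$:
$$\|J_\pm F-J_\pm U\phi\|^2=\int_0^\infty\lambda_\pm\,|UF-\phi|^2\,w\,dy .$$
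The right side can be made arbitrarily small, because $\mathcal C$ is dense in $L^2((0,\infty),\lambda_\pm w\,dy)$. By (8), each $J_\pm U\phi$ lies in the closed space $\operatorname{Ran}\mathcal F$. So $J_\pm F$ does too.

**Step 2. A vector orthogonal to the range is zero if $b\le\pi$, and a multiple of $\Psi$ if $b>\pi$.** Let $v\perp\operatorname{Ran}\mathcal F$, and let $v_+$ and $v_-$ be its even and odd parts. Put $u_\pm=W^{1/2}v_\pm$ and
$$V_\pm(z)=\int_{\mathbb R}u_\pm(x)\,\gamma(z-x)\,dx .$$
These functions are entire, with $V_+$ even and $V_-$ odd.

By Step 1, $\int u_\pm\overline{\Delta_\pm F}\,dx=0$ when $F$ is the even part of $\gamma(\cdot-t)$. The same holds for the odd part, since the integrand is then odd. Adding the two gives $V_\pm(t+h)\pm V_\pm(t-h)=0$ for real $t$. By analytic continuation,
$$V_\pm(z+i\theta)=\mp V_\pm(z).$$
Each $V_\pm$ therefore has a Fourier expansion $\sum_{j\in\mathbb Z}d_je^{j\pi z/\theta}$. Only odd $j$ occur for $V_+$, and only even $j$ occur for $V_-$. For any real $t$,
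$$d_j=\frac1{2i\theta}\int_t^{t+2i\theta}V_\pm(z)\,e^{-j\pi z/\theta}\,dz .$$

Since $W^{1/2}\le Ce^{n|x|}$, we have, uniformly for $0\le\eta\le2\theta$,
$$e^{-n|t|}\,|V_\pm(t+i\eta)|\le C'\int_{\mathbb R}|v_\pm(x)|\,e^{n|t-x|-(t-x)^2}dx .$$
The right side is a convolution of two $L^2$ functions, so it tends to $0$ as $|t|\to\infty$. Letting $t\to+\infty$ or $t\to-\infty$ in the formula for $d_j$, according to the sign of $j$, shows that
$$d_j=0\qquad\text{whenever }|j|\pi\ge n\theta=b .$$

Now $b\le(2N+1)\theta<2\pi$, so only $|j|\le1$ can occur. Thus $V_-$ is constant and odd, hence zero. The even function $V_+$ is a multiple of $\cosh(\pi z/\theta)$, and it is zero if $b\le\pi$.

Convolution with $\gamma$ multiplies $\cosh(\pi x/\theta)$ by a nonzero constant. It is also injective on the functions involved: if $u*\gamma$ vanishes on the imaginary axis, then the integrable function $u\gamma$ has zero Fourier transform. Hence $u_-=0$, and $u_+$ is a multiple of $\cosh(\pi x/\theta)$ that is zero if $b\le\pi$. This proves the claim, and with it (b).

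**Step 3. If $b>\pi$, then $\Psi$ is orthogonal to the range.** Here $\pi/\theta<n$. So $\Psi\in L^2(\mathbb R)$, and $u=2\cosh(\pi x/\theta)$ is allowed in (4). Since $\Delta_+u=0$, formula (4) gives $\Psi\perp J_+\mathcal A$. By parity, $\Psi\perp J_-\mathcal A$. By (8), $\Psi\perp\operatorname{Ran}\mathcal F$.

Steps 2 and 3 give $(\operatorname{Ran}\mathcal F)^\perp=\mathbb C\Psi$ for $b>\pi$. This is the first assertion of (c).

## 6. The norm of the bound state

Let $b>\pi$. We write $\Psi^2$ as a difference, so that its integral telescopes.

Put $E(x)=K(x,ib)/P(x)$ and $z=e^{2x}$. By (K1), $E$ is a rational function of $z$. By (K2), $c_N(y)=c_0(-y)$. Comparing extreme terms in $K$ and $P$ gives
$$E=c_0(ib)\,z^{-n}+O(z^{-n-1})\quad(z\to\infty),\qquad E=-c_0(-ib)+O(z)\quad(z\to0).$$
Also $W=z^n+\dots+z^{-n}$ is a Laurent polynomial in $z$, and
$$\Delta_-z^j=2i\sin(j\theta)\,z^j,\qquad \sin j\theta\ne0\ \text{ for }1\le|j|\le N.\tag{9}$$

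Consider $D=W\Delta_-E$. It is rational in $z$, and it is entire in $x$ by (3). It is $O(z^{-N})$ as $z\to0$. As $z\to\infty$ it tends to $-s(ib)c_0(ib)=-Q(ib)$. So $D$ is a polynomial of degree at most $N$ in $1/z$, with constant term $-Q(ib)$.

Since $\lambda_-(ib)=0$, Lemma 1 gives $\Delta_-D=0$. By (9), $D$ is constant. That is,
$$\Delta_-E=-Q(ib)/W.\tag{10}$$
The right side is $O(z^n)$ as $z\to0$. Applying (9) to the Taylor series of $E$ therefore gives
$$E=-c_0(-ib)+O(z^n)\qquad(z\to0).\tag{11}$$

Now let $\Phi(x)=4\sinh^2(\pi x/\theta)\,E(x)$. It is holomorphic on $S$, since $E$ has at most a simple pole there, at $0$. Since $\sinh^2(\pi(x\pm h)/\theta)=-\cosh^2(\pi x/\theta)$, formula (10) gives $\Delta_-\Phi=Q(ib)\,\Psi^2$. By Cauchy's theorem,
$$Q(ib)\int_{-T}^T\Psi^2\,dx=\int_{T-h}^{T+h}\Phi\,dx-\int_{-T-h}^{-T+h}\Phi\,dx .$$

Let $T\to\infty$. The first integral on the right is $O(e^{2(\pi/\theta-n)T})$, which tends to $0$. In the second, (11) lets us replace $E$ by $-c_0(-ib)$, with an error of the same order. The integral of
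$$4\sinh^2(\pi x/\theta)=2\cosh(2\pi x/\theta)-2$$
from $-T-h$ to $-T+h$ equals $-2i\theta$. Hence
$$Q(ib)\,\|\Psi\|^2=-2i\theta\,c_0(-ib).$$

Finally, directly from the definitions,
$$Q(ib)=(2i)^{N+1}\prod_{j=N+1}^{2N+1}\sin j\theta,\qquad c_0(-ib)=(-2i)^N\prod_{j=1}^N\sin j\theta\neq0 .$$
It follows that $Q(ib)\ne0$, and dividing by it gives (2). This completes the proof of the theorem. ∎
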